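\documentclass[12pt,oneside]{amsproc}
\usepackage{amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\DM}{\Delta_{M}}
\newcommand{\DO}{\Delta_{OS}}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\title[Spectral portraits for polynomial and analytic profiles]{Spectral portraits of the Orr--Sommerfeld operator with polynomial and analytic profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We compare the spectrum of the Orr--Sommerfeld problem at large Reynolds numbers with that of the model operator $i\ep^2D^2+q(x)$. For every non-constant real polynomial $q$, the two problems have the same limit spectral graph, apart from isolated Rayleigh resonances, and their counting functions differ by a bounded quantity. The correspondence does not extend to all analytic profiles. For a residual set of monotone analytic profiles near the Couette flow, even the main terms of the counting functions differ along a sequence of Reynolds numbers.
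\end{abstract}
\maketitle

Small disturbances of a plane viscous flow with velocity profile $q(x)$ in the channel $|x|\le1$ are governed by the Orr--Sommerfeld problem \cite{DR}
\begin{equation}\label{OS}
\ep^2(D^2-\alpha^2)^2y=Q(D^2-\alpha^2)y-Q''y,\qquad y(\pm1)=y'(\pm1)=0 .
\end{equation}
Here $D=d/dx$, $Q=i(q-\la)$, $\la$ is the spectral parameter, $\alpha>0$ is a fixed wave number, and $\ep=(\alpha R)^{-1/2}$, where $R$ is the Reynolds number. Setting $\ep=0$ gives the Rayleigh equation
\begin{equation}\label{Ray}
Q(\varphi''-\alpha^2\varphi)=Q''\varphi .
\end{equation}
A better guide to the bulk of the spectrum as $\ep\to0$ is the model problem
\begin{equation}\label{Mod}
i\ep^2y''+q(x)y=\la y,\qquad y(\pm1)=0,
\end{equation}
whose equation can be written as $\ep^2y''=Qy$.

For the Couette profile $q=x$, the localization of the spectrum of \eqref{OS} goes back to Morawetz \cite{M}, and formulae for the eigenvalues to Dyachenko and Shkalikov \cite{DS}. Tumanov and Shkalikov \cite{TS1,TS2} treated the Poiseuille profile. Shkalikov \cite[Theorem 4.2]{Sh1} stated that for $q=(x-\beta)^2$, $|\beta|<1$, problems \eqref{OS} and \eqref{Mod} have the same limit spectral graph and the same main terms of the counting functions. A corresponding result for a special class of monotone analytic profiles is in \cite{Sh2}.

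For the model problem, the graph of a general polynomial was described by Shkalikov and Tumanov \cite{ST}, and the necessity of the known localization conditions was studied in \cite{IM}. Recent work concerns the vicinity of the real axis. J\'ez\'equel and Wang \cite{JW} proved that near regular values of an analytic profile the eigenvalues of \eqref{OS} converge to resonances of \eqref{Ray}. See also \cite{AH} for the wall values, and \cite{ABM} for the critical values in the model problem.

We address two questions left open by these results.
\begin{enumerate}\itshape
\item When the main terms of the two counting functions agree, how large is their difference?
\item Do the main terms agree for every analytic profile?
\end{enumerate}

Theorem \ref{T1} answers the first question for all non-constant real polynomials and all $\alpha>0$. Both counting functions equal $\mu(\Omega)/\ep+O(1)$ with the same explicit measure $\mu$, even when the domain $\Omega$ contains knots and end points of the graph. This remainder is the best possible. The theorem also identifies all accumulation points of the Orr--Sommerfeld spectrum. Besides the graph there may be isolated resonances. They occur already for the Poiseuille flow, so they have to be added in \cite[Theorem 4.2]{Sh1}.

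Theorem \ref{T2} answers the second question negatively, with monotone analytic profiles arbitrarily close to $q=x$. The failure is proved for the counting functions, along a sequence of Reynolds numbers. We do not claim that the full sets of accumulation points differ for these profiles, and we leave transcendental entire profiles open.

Several tools are classical: progressive paths \cite{F}, block diagonalization \cite{W}, geodesics of quadratic differentials \cite{St}, and P\'olya's use of Rolle's theorem for exponential sums. Section \ref{S3} uses the calculus of FBI transforms \cite{Sj1}. The idea of governing a non-selfadjoint spectrum by tiny changes of the potential comes from the work of Hager and Sj\"ostrand on random perturbations; see \cite{Sj2}.

Throughout, eigenvalues are counted with algebraic multiplicity and $\ep$ is small. The positive constants $c,C,K,\delta$ do not depend on $\ep$.

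\section{Characteristic determinants}

Let $y_L$ solve the model equation with $y_L(-1)=0$, $y_L'(-1)=1$. Let $y_1,y_2$ solve the equation in \eqref{OS} with $y=y'=0$ and $(y'',y''')=(1,0),(0,1)$ at $-1$. The eigenvalues of the two problems are the zeros of
\[
\DM=y_L(1),\qquad \DO=(y_1y_2'-y_2y_1')(1).
\]
We take $q$ holomorphic, so the equations can be integrated along complex paths. The zeros of $Q$ are called turning points.

Put $\omega=y''-\alpha^2y$ and $v=(\ep\sqrt Q\,\omega,\ \ep^2\omega',\ y,\ Qy'-\ep^2\omega')$. Then \eqref{OS} becomes
\begin{equation}\label{sys}
\begin{aligned}
v_1'&=\frac{\sqrt Q}{\ep}v_2+\frac{Q'}{2Q}v_1,\qquad
v_2'=\frac{\sqrt Q}{\ep}v_1+\frac{\ep\alpha^2}{\sqrt Q}v_1-Q''v_3,\\
v_3'&=\frac{v_2+v_4}{Q},\qquad
v_4'=\frac{Q'}{Q}(v_2+v_4)+(\alpha^2Q+Q'')v_3-\frac{\ep\alpha^2}{\sqrt Q}v_1,
\end{aligned}
\end{equation}
with boundary conditions $v_3=v_2+v_4=0$. For the model, $(\ep\sqrt Q\,y,\ep^2y')$ satisfies the first two equations with $\alpha=0$, $v_3=0$.

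Use the basis $e_\pm=e_1\pm e_2$, $e_3$, $e_4$. Both systems, and also the system for the exterior product of two solutions of \eqref{sys}, have the form
\begin{equation}\label{gen}
v'=(\ep^{-1}\sqrt Q\,\Lambda+A)v .
\end{equation}
Here $\Lambda$ is a constant diagonal matrix with entries in $\{1,0,-1\}$, and $A=A_0+\ep A_1=O(1/|Q|)$ on bounded sets. Blocks of a matrix always refer to the eigenspaces of $\Lambda$.

On a piecewise smooth path $\gamma$ avoiding the turning points, let $S$ be the integral of $\sqrt Q\,dz$ from the initial point. We call $\gamma$ \emph{progressive} if, for one of the branches, $\Re S$ has a positive derivative along $\gamma$. This property persists under small changes of $\la$.

\begin{lem}\label{wkb}
\textup{(a)} The transition matrix of \eqref{gen} along $\gamma$ and its inverse are bounded by $C\exp(\ep^{-1}\int_\gamma|\Re dS|)$.

\textup{(b)} Suppose that $\Re S$ strictly increases along $\gamma$, and fix the initial value of $v$. At the end point, $e^{-S/\ep}v$ converges to the vector obtained by projecting the initial value to $\ker(\Lambda-1)$ and transporting it by the corresponding diagonal block of $A_0$. The limit is the same if $A$ is changed by $o(1)$.

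\textup{(c)} If $\gamma$ is progressive, this value of $e^{-S/\ep}v$ has a complete expansion in powers of $\ep$, locally uniformly in $\la$. Its coefficients continue analytically in $\la$ as long as $\gamma$ can be deformed so as to avoid the turning points.
\end{lem}
\begin{proof}
Part (a) is Gronwall's inequality. In (b), the vector $e^{-S/\ep}v$ is bounded by (a). By Duhamel's formula and dominated convergence, its components with $\Lambda\ne1$ tend to zero at every point except the initial one. Now pass to the limit in the equation for the remaining component.

For (c), the usual substitution $I+\ep T_1+\dots+\ep^NT_N$ makes $A$ block diagonal up to $O(\ep^N)$; see \cite[Chapter VII]{W}. The entries of $T_j$ are polynomials in $Q^{\pm1/2}$ and derivatives of $Q$. The error is controlled by (a), and the blocks with $\Lambda\ne1$ contribute exponentially small terms. The remaining block is a regular perturbation problem along $\gamma$.
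\end{proof}

For a path $\gamma$ from $-1$ to $1$, put $Z_\gamma=\int_\gamma\sqrt Q\,dz$. Let $W_\gamma(\la)=\varphi(1)$, where $\varphi$ solves \eqref{Ray} along $\gamma$ with $\varphi(-1)=0$, $\varphi'(-1)=1$. If $\gamma$ is progressive, then
\begin{equation}\label{as}
\begin{aligned}
\ep^{-1}\DM&=\tfrac12\bigl(Q(-1)Q(1)\bigr)^{-1/4}e^{Z_\gamma/\ep}\bigl(1+O(\ep)\bigr),\\
\ep^{-3}\DO&=\tfrac12\bigl(Q(-1)Q(1)\bigr)^{-3/4}e^{Z_\gamma/\ep}\bigl(W_\gamma+O(\ep)\bigr),
\end{aligned}
\end{equation}
with complete expansions as in (c).

Indeed, in \eqref{sys} the diagonal blocks of $A_0$ are $Q'/4Q$ on $e_\pm$, and the Rayleigh system for $(\varphi,Q\varphi')$ on $e_3,e_4$. The model solution starts at $\ep^2e_2$, which gives the first formula. The product of $y_1,y_2$ starts at $\ep^3\sqrt{Q(-1)}\,e_1\wedge(e_2-e_4)$. Its component with $\Lambda=1$ is $-\frac12\ep^3\sqrt{Q(-1)}\,e_+\wedge e_4$. Applying the form $Q(1)^{-1}v_3\wedge(v_2+v_4)$ at the end point gives the second formula.

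The next lemma separates the exponentials without any monotonicity assumption.

\begin{lem}\label{poly}
Let $P$ be a convex polygon in the $w$-plane with no vertical side. Let $E(w)$ be holomorphic on $P$ with $|E|\le\delta$, where $\delta$ is small in terms of the directions of the sides. Then the transition matrix of $\ep\,dv/dw=(\Lambda+E)v$ from $w_1\in P$ to $w_2\in P$ equals
\[
\sum_j C_je^{j(w_2-w_1)/\ep},\qquad |C_j|\le C\exp\Bigl(\frac C\ep\int_{[w_1,w_2]}|E|\,|dw|\Bigr),
\]
where $j$ runs over the eigenvalues of $\Lambda$. The $C_j$ are holomorphic in $w_1,w_2$, and in any parameter on which $E$ and the vertices depend holomorphically.
\end{lem}
\begin{proof}
We seek $T=I+T_0$, with $T_0$ block off-diagonal, such that
\[
\ep T_0'=[\Lambda,T_0]+\operatorname{off}(ET)-T_0\operatorname{diag}(ET).
\]
Write the equation for the block $(j,k)$ in integral form. Integrate along the segment from the rightmost vertex of $P$ if $j>k$, and from the leftmost vertex if $j<k$. These segments are uniformly non-vertical, so the kernels $\ep^{-1}e^{(j-k)(w-w')/\ep}$ have bounded $L^1$ norms. For small $\delta$ we obtain a contraction of the set of holomorphic $T_0$ with $|T_0|\le1/2$. The substitution $v=T\tilde v$ replaces $E$ by $\operatorname{diag}(ET)$, and Gronwall's inequality applies to each block.
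\end{proof}

\section{The case of a polynomial profile}

Let $q=a_nz^n+\dots+a_0$ be real, with $n\ge1$ and $a_n\ne0$. Denote by $\mathcal E_0$ the finite set consisting of $q(\pm1)$ and the complex critical values of $q$. For $\la\notin\mathcal E_0$ put
\[
U(\la)=\inf_\gamma\int_\gamma\bigl|\Re(\sqrt Q\,dz)\bigr| ,
\]
the infimum being taken over paths from $-1$ to $1$ that avoid the turning points.

The metric $|Q|^{1/2}|dz|$ is complete, so there is a shortest path from $-1$ to $1$. It consists of finitely many segments which are straight in the coordinate $S$ and meet at turning points. Both angles at each such point are at least $\pi$ in this metric \cite[\S8]{St}. Let $Z_1,\dots,Z_r$ be the integrals of $\sqrt Q\,dz$ over the segments. They are non-zero.

\begin{lem}\label{geo}
We have $U(\la)=\sum|\Re Z_j|$. If all $\Re Z_j\neq0$, there is a progressive path from $-1$ to $1$, and $U=\Re Z_\gamma$ for every such path $\gamma$. The function $U$ is continuous outside $\mathcal E_0$ and bounded on bounded sets.
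\end{lem}
\begin{proof}
Three Stokes lines $\Re S=\mathrm{const}$ divide a neighbourhood of a simple turning point into three sectors of angle $\pi$. If no $\Re Z_j$ vanishes, consecutive segments lie in different sectors. These sectors share a Stokes line. Rounding each corner across that line gives a progressive path with $\Re Z_\gamma=\sum|\Re Z_j|$. Comparing \eqref{as} for $\DM$ with Lemma \ref{wkb}(a) along an arbitrary path shows that every progressive path attains the infimum.

In general, apply this argument to $e^{2i\vartheta}Q$ with small generic $\vartheta$. For any fixed path it gives
\[
\int|\Re(e^{i\vartheta}\sqrt Q\,dz)|\ge\sum|\Re e^{i\vartheta}Z_j| .
\]
Letting $\vartheta\to0$ yields $U\ge\sum|\Re Z_j|$. The opposite inequality follows by moving the shortest path slightly off the turning points.

For bounded $\la$, the shortest paths have bounded length and lie in a fixed disc. Let $\la'$ be close to $\la$. Outside discs of radius $t$ about the turning points, the two metrics and the two integrands differ by $o(1)|Q|^{1/2}|dz|$ as $\la'\to\la$. Inside these discs we can replace a path by chords at a cost $O(t)$. Using the shortest path for one parameter as a competitor for the other proves continuity.
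\end{proof}

\begin{lem}\label{dense}
Progressive paths from $-1$ to $1$ exist for a dense set of $\la$.
\end{lem}
\begin{proof}
Consider the integrals $Z(\la)$ of $\sqrt Q\,dz$ along paths whose ends are $\pm1$ or turning points. In a disc disjoint from $\mathcal E_0$ they form a countable family of holomorphic functions. By Lemma \ref{geo} and Baire's theorem, it suffices to show that $\Re Z\equiv0$ implies $Z\equiv0$.

If $\Re Z\equiv 0$, then $Z$ is an imaginary constant. Continue it to large $\la$. There it is an integer combination of the integrals from $0$ to $\pm1$ and from $0$ to the turning points. The former expand in half-integer powers of $\la$, without constant term. Each of the latter, after the substitution $z=s\zeta$ with a suitable root of $a_ns^n=\la$, equals $\pm\sqrt{-ia_n}\,s^{n/2+1}g(1/s)$. Here
\[
g(t)=\int_0^{\zeta(t)}\Bigl(1-\zeta^n-\sum_{k<n}\frac{a_k}{a_n}t^{n-k}\zeta^k\Bigr)^{1/2}d\zeta ,
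\]
and $\zeta(t)$ is the zero of the radicand near $1$. The function $g$ is analytic at $0$ and has real Taylor coefficients. So the constant term of $Z$ lies on the line $\sqrt{-ia_n}\,\mathbb R$, which meets $i\mathbb R$ only at $0$.
\end{proof}

\begin{lem}\label{nonzero}
For any path $\gamma$ from $-1$ to $1$ avoiding the turning points, $W_\gamma(\la)$ does not vanish identically.
\end{lem}
\begin{proof}
For $n=1$ we have $W_\gamma=\alpha^{-1}\sinh2\alpha$. Let $n\ge2$. Continue $W_\gamma$ to a ray on which the $n$th roots of $\la/a_n$ have distinct non-zero real parts, and let $s=|\la|^{1/n}\to\infty$. Cut the plane vertically downwards from each turning point.

If $p$ is a turning point or $\pm1$, let $\varphi_p$ be the solution of \eqref{Ray} in the cut plane which is holomorphic at $p$ and has $\varphi_p(p)=0$, $\varphi_p'(p)=1$. By the Frobenius expansion, crossing the cut from $p$ changes a solution $\varphi$ by $\pm2\pi i\,r_p\varphi(p)\varphi_p$. Here $r_p=q''(p)/q'(p)$, so $|r_p|\asymp1/s$.

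Record the crossings of $\gamma$ as a reduced word $p_1^{n_1}\cdots p_m^{n_m}$, with $n_j\ne0$ and $p_j\ne p_{j+1}$. The word is independent of large $s$. If it is empty, $W_\gamma\to\alpha^{-1}\sinh2\alpha$. Otherwise
\begin{equation}\label{word}
W_\gamma=\sum_{j_1<\dots<j_k}\Bigl(\prod_{l=1}^k2\pi i\,n_{j_l}r_{p_{j_l}}\Bigr)
\varphi_{-1}(p_{j_1})\varphi_{p_{j_1}}(p_{j_2})\cdots\varphi_{p_{j_k}}(1),
\end{equation}
where the term with $k=0$ is $\varphi_{-1}(1)$.

We claim that $|\varphi_p(p')|\asymp e^{\alpha|\Re(p-p')|}$ for $p\ne p'$. Join $p$ to $p'$ in the cut plane by a polygonal path of length $O(s)$ on which $\Re z$ is monotone, keeping a distance at least $cs$ from the other turning points. On this path
\[
V:=q''/(q-\la)=O\bigl(1/(s\operatorname{dist}(z,Q^{-1}(0)))\bigr).
\]
In the equation
\[
\alpha\varphi_p(z)=\sinh\alpha(z-p)+\int_p^z\sinh\alpha(z-\zeta)\,V(\zeta)\varphi_p(\zeta)\,d\zeta ,
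\]
the integral operator has norm $O(s^{-1}\log s)$ for the weight $\min(1,|z-p|)e^{\alpha|\Re(z-p)|}$. A pole of $V$ at $p$ is compensated by the weight, and a pole at $p'$ by the kernel. This proves the claim.

Thus each non-zero term of \eqref{word} has size $s^{-k}e^{\alpha\ell}$, where $\ell$ is the variation of the real part along $-1,p_{j_1},\dots,p_{j_k},1$. Consider the indices at which the full sequence $-1,\Re p_1,\dots,\Re p_m,1$ changes direction. Omitting one of them decreases $\ell$ by at least $cs$. Adding other indices to them leaves $\ell$ unchanged and costs a factor $1/s$. The term with exactly these indices is non-zero, and it dominates the sum.
\end{proof}

We now obtain a representation that is also valid where no progressive path exists.

\begin{lem}\label{rep}
Let $f$ be $\ep^{-1}\DM$ or $\ep^{-3}\DO$, and let $\la_0\notin\mathcal E_0$. In some disc $B$ about $\la_0$,
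\begin{equation}\label{sum}
f=\sum_mc_m(\la,\ep)e^{F_m(\la)/\ep}+O\bigl(e^{(U(\la)-\delta)/\ep}\bigr),\qquad U=\max_m\Re F_m .
\end{equation}
The sum is finite, the functions $F_m,c_m$ are holomorphic, and $c_m=O(\ep^{-K})$. The functions $\Re F_m$ are distinct and all equal $U$ at $\la_0$.

If $\Re F_m=U$ on an open subset of $B$, then $F_m$ can be taken to be the continuation of $Z_\gamma$ for a progressive path $\gamma$. In this case $c_m$ converges uniformly in $B$ to the continuation of the leading coefficient in \eqref{as}.
\end{lem}
\begin{proof}
\textit{Step 1.} Take the shortest path for $\la_0$, and continue its integrals $Z_j$ to nearby $\la$. Along the $j$th segment use the coordinate $w=S$. Its inverse $z(w)$ is defined in a thin rhombus with diagonal $[0,Z_j(\la)]$ and no vertical side. There \eqref{gen} takes the form of Lemma \ref{poly}, with
\[
E=\ep A/\sqrt Q=O\bigl(\ep/\operatorname{dist}(w,\{0,Z_j\})\bigr).
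\]
Shrink the rhombus about its centre by the factor $1-L\ep$, with $L$ a large constant. Then Lemma \ref{poly} applies, and $\ep^{-1}\int|E|\,|dw|=O(|\log\ep|)$ along the diagonal.

Consecutive shortened segments can be joined by arcs of length $O(\ep^{2/3})$ at distance $\asymp\ep^{2/3}$ from their common turning point. On these arcs the matrix of \eqref{gen} is $O(\ep^{-2/3})$, so the transition matrices are bounded. The same holds on the omitted pieces of length $O(\ep)$ at $\pm1$. Multiplying these matrices gives an exact representation
\[
f=\sum c_me^{F_m/\ep},\qquad F_m=\sum m_jZ_j,\quad m_j\in\{0,\pm1\},
\]
with holomorphic $c_m=O(\ep^{-K})$. By Lemma \ref{geo}, $\Re F_m(\la_0)\le U(\la_0)$. We merge terms whose exponents differ by an imaginary constant.

\textit{Step 2.} Discard the terms with $\Re F_m(\la_0)<U(\la_0)$, and those for which $c_m$ is exponentially small near $\la_0$. Since $U$ is continuous, they give the remainder in \eqref{sum} in a smaller disc $B$.

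By Lemmas \ref{dense} and \ref{nonzero}, $|f|\asymp e^{U/\ep}$ near each point of an open dense subset of $B$. In particular, some terms remain. Take a point of this subset at which one remaining exponent $F_m$ has strictly largest real part. The inequality $\Re F_m<U$ would make $f$ too small. The inequality $\Re F_m>U$ would make $c_m$ exponentially small on an open set. By the two-constants theorem it would then be exponentially small near $\la_0$, which was excluded. Hence $U=\max\Re F_m$ on a dense set, and so in all of $B$.

\textit{Step 3.} Suppose that $\Re F_m=U$ on an open set. On a smaller open set there is a progressive path $\gamma$, and $F_m-Z_\gamma$ is an imaginary constant, which we absorb in $c_m$. There $c_m$ has the complete expansion of Lemma \ref{wkb}(c), whose coefficients continue to the original disc. The remainder after $N$ terms is $O(\ep^N)$ on this set and $O(\ep^{-K})$ on the original disc. By the two-constants theorem it is $O(\ep^{cN-K})$ on $B$. Taking $N$ large proves the convergence.
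\end{proof}

By Lemma \ref{rep}, $U$ is subharmonic outside $\mathcal E_0$. Being locally bounded, it extends to a subharmonic function on $\mathbb C$. Put
\[
\mu=\frac1{2\pi}\nabla^2U,\qquad \Gamma=\operatorname{supp}\mu .
\]
Write $N_M(\Omega)$ and $N_{OS}(\Omega)$ for the numbers of eigenvalues of \eqref{Mod} and \eqref{OS} in $\Omega$.

\begin{tm}\label{T1}
Let $q$ be a non-constant real polynomial and let $\alpha>0$.

\textup{(i)} As $\ep\to0$, the ratio $\DO/(\ep^2\DM)$ converges locally uniformly in $\mathbb C\setminus\Gamma$ to a holomorphic function $\mathcal W$ with isolated zeros. Wherever a progressive path $\gamma$ exists, $\mathcal W=(Q(-1)Q(1))^{-1/2}W_\gamma$.

The set of accumulation points of the eigenvalues is $\Gamma$ for problem \eqref{Mod}, and $\Gamma\cup\{\mathcal W=0\}$ for problem \eqref{OS}. A zero of $\mathcal W$ of order $k$ attracts exactly $k$ eigenvalues.

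\textup{(ii)} There is a set $\mathcal E\supset\mathcal E_0$, without accumulation points in $\mathbb C\setminus\mathcal E_0$, such that $\Gamma\setminus\mathcal E$ is locally an analytic arc and the following holds. Let $\Omega$ be a bounded domain whose piecewise smooth boundary avoids $\mathcal E$. Suppose that $\partial\Omega$ meets $\Gamma$ at finitely many points, near each of which it is a segment perpendicular to $\Gamma$. Then
\[
N_{OS}(\Omega)=\frac{\mu(\Omega)}\ep+O(1),\qquad N_M(\Omega)=\frac{\mu(\Omega)}\ep+O(1).
\]
\end{tm}

Perpendicular cuts are also those used to define the counting functions in \cite{Sh1}. On an arc separating regions where $U=\Re Z_+$ and $U=\Re Z_-$, we have $d\mu=|d(Z_+-Z_-)|/2\pi$.

\begin{proof}
\textit{Step 1.} Near a point outside $\Gamma\cup\mathcal E_0$, the function $U$ is harmonic. By the maximum principle, \eqref{sum} then has only one term. Hence the continuations of \eqref{as} hold near this point, with the same path for both problems. This gives the convergence of the ratio and the absence of model eigenvalues. By Lemma \ref{nonzero}, the limit has isolated zeros.

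On a small circle about a point of $\mathcal E_0\setminus\Gamma$, the flux of $U$ is zero. So the winding number of $\DM$ tends to that of $(Q(-1)Q(1))^{-1/4}$, which is non-positive. Thus $\DM$ has no zeros inside the circle, and the ratio converges there by the maximum principle. Hurwitz's theorem now gives the assertions of (i) outside $\Gamma$.

Suppose that one of the determinants has no zeros in a disc for some sequence $\ep\to0$. Then the functions $\ep\log|f|$ are harmonic and locally bounded above in this disc, and they converge to $U$ on a dense set. By Harnack's theorem $U$ is harmonic there. Hence every point of $\Gamma$ is a limit of eigenvalues of both problems.

\textit{Step 2.} In a small punctured neighbourhood of any $\la_0\notin\mathcal E_0$, the nodal arcs of the finitely many functions $\Re(F_m-F_{m'})$ are pairwise disjoint or identical, and $F_m'\ne F_{m'}'$. The limits of the coefficients $c_m$ in the last assertion of Lemma \ref{rep} have no zeros there. Take a locally finite cover of $\mathbb C\setminus\mathcal E_0$ by such neighbourhoods, with their centres restored, suitable for both determinants. Let $\mathcal E$ consist of $\mathcal E_0$ and the centres.

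On an arc of $\partial\Omega$ away from $\Gamma$, the function $fe^{-F/\ep}$, where $\Re F=U$, converges locally to a non-vanishing limit. The increment of $\arg f$ on such an arc is therefore $\ep^{-1}\int\partial_\nu U\,ds+O(1)$, where $\nu$ is the outer normal. Since $\int_{\partial\Omega}\partial_\nu U\,ds=2\pi\mu(\Omega)$, it remains to prove the same formula on the short segments that meet $\Gamma$.

\textit{Step 3.} Let $\la(t)$, $0\le t\le t_0$, be one half of such a segment, with $\la(0)\in\Gamma$ and $t_0$ small. Number the exponents so that $U=\Re F_0$ on this side of $\Gamma$. Move the terms with $\Re F_m<U$ at $\la(0)$ to the remainder. In a neighbourhood of $\la(0)$ we get
\[
g:=fe^{-F_0/\ep}=c_0+\sum_{m\ne0}c_me^{-G_m/\ep}+O(e^{-\delta/\ep}),\qquad G_m=F_0-F_m .
\]
After multiplication by a constant, the limit of $c_0$ equals $1$ at $\la(0)$. Each $\Re G_m$ vanishes on $\Gamma$, and the segment is perpendicular to $\Gamma$. So $\nu_m=\frac{d}{dt}G_m(\la(t))|_{t=0}$ is real and positive. It follows that $\Re g>0$ for $t\ge t_1=L\ep|\log\ep|$, if $L$ is large.

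On $[0,t_1]$ apply the operator
\[
\mathcal P=\prod_{m\ne0}\Bigl(1+\frac\ep{\nu_m}\frac d{dt}\Bigr)^N .
\]
By Cauchy's estimates, $\mathcal Pc_0=c_0+O(\ep)$. Conjugation by $e^{-G_m/\ep}$ turns the $m$th factor into $\bigl(1-\nu_m^{-1}\frac{dG_m}{dt}+\nu_m^{-1}\ep\frac d{dt}\bigr)^N$, and $1-\nu_m^{-1}dG_m/dt=O(t)$. Therefore
\[
\mathcal P(c_me^{-G_m/\ep})=O\bigl(\ep^{-K}(t+\ep^{1/2})^N\bigr).
\]
For a large fixed $N$ we obtain $\mathcal P(\Re g)=1+o(1)$ on $[0,t_1]$.

By Rolle's theorem, a first-order factor of $\mathcal P$ reduces the number of zeros of a real function by at most one. Hence $\Re g$ has $O(1)$ zeros on $[0,t_0]$, counted with multiplicity. Consequently $g$ has $O(1)$ zeros on the segment, and the total increment of $\arg g$ between them is $O(1)$. The argument principle, with indentations at these zeros, proves (ii).
\end{proof}

The zeros of $\mathcal W$ in the upper half-plane are the Rayleigh eigenvalues, since the real segment is progressive there. Near regular real values they are the resonances of \cite{JW}.

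They do occur for $q=x^2$, as the classical long-wave expansion shows. Put $\la=1-\alpha^2s$, with $s$ near $4/15$, and write the even solution of \eqref{Ray} as $(q-\la)g$. Then
\[
g(x)=1+\alpha^2\int_0^x(q-\la)^{-2}\int_0^\xi(q-\la)^2g\,d\xi'\,d\xi .
\]
Continue from $\Im\la>0$, using a path that passes the turning point at a distance $\asymp\alpha^2$. Iteration gives $g=1+O(\alpha^2/|q-\la|)$. Since $\int_0^1(1-x^2)^2dx=8/15$, it follows that $g(1)\to1-4/(15s)$ as $\alpha\to0$. By Hurwitz's theorem the continued determinant vanishes at $\la=1-(4/15+o(1))\alpha^2$. The only curve of $\Gamma$ near $1$ makes the angle $\pi/6$ with the real axis \cite{TS1}. So for small $\alpha$ this zero is an isolated accumulation point outside $\Gamma$.

\section{The case of a monotone analytic profile}\label{S3}

Let $X_\rho$ be the closure of the real polynomials in $C^2(\Pi_\rho)$, where $\Pi_\rho=\{|\Re z|\le2,\ |\Im z|\le\rho\}$. Its elements are holomorphic inside $\Pi_\rho$ and real on the real axis. Those close to $q=z$ have $q'>0$ on $[-1,1]$. Fix the point $\la_0=-2i$, which lies on the vertical ray of the Couette graph.

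\begin{tm}\label{T2}
For every $\alpha>0$ there are positive $\rho,\theta,r,C_0$ and an open ball $\mathcal U\subset X_\rho$ centred at $q=z$ with the following property. For each $q$ in a dense $G_\delta$ subset of $\mathcal U$ there is a sequence $\ep=\ep_j\to0$ along which
\begin{align*}
N_M\{|\la-\la_0|<\ep\}&\ge\theta/\ep,\\
N_{OS}\{|\la-\la_0|<\delta\}&\le\frac{C_0}{\ep\log(r/\delta)}\qquad\text{for all }0<\delta<r .
\end{align*}
In particular, in every sufficiently small fixed disc about $\la_0$ we have $N_M-N_{OS}\ge\theta/(2\ep_j)$ for all large $j$.
\end{tm}

We shall change a polynomial profile by $O(\ep^\infty)$, that is, by less than any power of $\ep$, so that $\DM$ acquires a zero of order $\theta/\ep$ at $\la_0$. A second change will preserve this zero and give a lower bound for $|\DO(\la_0)|$. We begin by choosing the constants.

Write $S(z,\la)=\int_{-1}^z\sqrt Q\,dz$, with $\Im\sqrt Q<0$, and $f^*(z)=\overline{f(\bar z)}$. For $q=z$ and $\la=\la_0$,
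\[
S=\tfrac23\bigl[(2-iz)^{3/2}-(2+i)^{3/2}\bigr].
\]
In $\Pi_1$ the function $\Re S$ is even in $\Re z$, decreases with $|\Re z|$, and increases with $\Im z$. It vanishes at $\pm1$ and at one point $-i\rho_*$, where $\rho_*\approx0.125$. We shall take $\rho\in(\rho_*/2,\rho_*)$.

Fix a small $d>0$ depending only on $\rho_*$. For $\tau=\pm1$ and $j\ge0$ define
\[
\mathcal L_j^\tau f=\ep^{-(j+1)/2}\int_{-d}^df(s-1)\,e^{(-\tau S(s-1,\la_0)-\sigma s^2)/\ep}s^j\,ds .
\]

\begin{lem}\label{packet}
There are $\sigma,c_1>0$, independent of $\rho$, such that the following holds for $q$ near $z$ and $\la$ near $\la_0$. Let $T$ be one of the functions $\pm2S(\cdot,\la)$, $\pm2S^*(\cdot,\la)$, or $mS(\cdot,\la_0)$ with an integer $m\neq\tau$, $|m|\le2$. Then, for $g$ holomorphic in $|z+1|<2d$,
\[
|\mathcal L_j^\tau(ge^{T/\ep})|\le C_je^{-2c_1/\ep}\sup|g| .
\]
\end{lem}
\begin{proof}
Put $\beta(s)=T(s-1)-\tau S(s-1,\la_0)$. Then $\beta(0)=0$. The number $\beta'(0)$ is close to a non-zero integer multiple of $k=\sqrt{-2-i}$, or to $\pm(2\bar k\pm k)$. Since $|\Re k|=(\sqrt5-2)|\Im k|<|\Im k|/3$, in every case $\Re(\beta'(0)^2)\le-c$.

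Shift the contour to the horizontal line $s=u+\beta'(0)/2\sigma$. On it
\[
\Re(\beta-\sigma s^2)\le-c/4\sigma-\sigma u^2+C(u^2+\sigma^{-2}).
\]
On the vertical end pieces the same real part is at most $C-\sigma d^2$. Both bounds are negative for a large fixed $\sigma$.
\end{proof}

Put $\eta=c_1/10$. For the Couette profile, let $h(x)=\Re S(x-i\rho,\la_0)$. Choose $\rho$ so close to $\rho_*$ that $h(0)>0$ is small, and in particular $h(0)<\eta/3$. Note that $h(1)<0$. Take a smooth function $\kappa_0$ with $\kappa_0'>0$, $\kappa_0(t)\ge t$, $\kappa_0(t)=t$ near $h(0)$, and $\kappa_0(h(1))=0$. The conditions
\[
\Re\gamma(x)=x,\qquad \Re S(\gamma(x),\la_0)=\kappa_0(h(x))
\]
define a path $\gamma\subset\Pi_\rho$ from $-1$ to $1$. It coincides with $x-i\rho$ on a short interval $|x|\le x_1$.

Choose the ball $\mathcal U$ and the disc $B=\{|\la-\la_0|<r\}$ small. For $q\in\mathcal U$ and $\la\in\overline B$, the function $\Re S(\gamma(x),\la)$ has a single critical point $x_0(\la)$. It is a non-degenerate maximum, and $|x_0|<x_1/4$. Put
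\[
\Theta(x,\la)=2S(\gamma(x),\la)-S(1,\la),\qquad
\Phi(\la)=\max_x\Re\Theta=\int_\gamma|\Re dS| .
\]
We may assume that $\Phi\le\eta$. We may also assume that $W_\gamma(\la_0)\ne0$, since this holds for $q=z$.

Let $\zeta=\la-\la'$. Evaluate the derivatives of $\Theta$ at $(x_0(\la'),\la')$, and set $m=-\Re\Theta_{xx}>0$. Maximizing the Taylor expansion of $\Re\Theta$ in $x$ gives
\begin{equation}\label{taylor}
\begin{gathered}
\Phi(\la)=\Re p_{\la'}(\la)+\kappa|\zeta|^2+O(|\zeta|^3),\qquad\kappa=|\Theta_{x\la}|^2/4m,\\
p_{\la'}(\la)=\Phi(\la')+\Theta_\la\zeta+\bigl(\Theta_{\la\la}/2+\Theta_{x\la}^2/4m\bigr)\zeta^2 .
\end{gathered}
\end{equation}
Since $\Theta_{x\la}=-i/\sqrt Q$, we have $\nabla^2\Phi=4\kappa\ge c$, uniformly for $q\in\mathcal U$.

Now fix a polynomial $q\in\mathcal U$, and write $X=X_\rho$. Let $H$ be the space of holomorphic functions on $B$ with norm $\|g\|^2=\int_B|g|^2e^{-2\Phi/\ep}$. Put $n=\lceil\theta/\ep\rceil$. Let $J$ be the orthogonal complement of the functions that vanish to order $n$ at $\la_0$, and let $P$ be the orthogonal projection onto $J$.

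Define $F(a)=\DM(\,\cdot\,;q+a)\in H$. By Lemma \ref{wkb}(a), both determinants are $O(e^{\Phi/\ep})$ for complex perturbations with $\|a\|_X\le\ep$. Cauchy's estimates give, for $\|a\|_X\le\ep/2$ and $j=1,2$,
\begin{equation}\label{cauchy}
\|F^{(j)}(a)\|\le C\ep^{-j},\qquad \|\partial_a^j\DO(\la_0;q+a)\|\le C\ep^{-j}e^{\eta/\ep}.
\end{equation}

\begin{lem}\label{inv}
Let $\theta$ be small, independently of $q\in\mathcal U$. Then $\|F(0)\|=O(\ep^\infty)$, and there is a real-linear map $\mathcal R:J\to X$ with $PF'(0)\mathcal R=I$ and $\|\mathcal R\|\le\ep^{-5}$.
\end{lem}
\begin{proof}
\textit{Step 1.} Let $y_R$ solve the model equation with $y_R(1)=0$, $y_R'(1)=-1$. Green's formula gives
\begin{equation}\label{grad}
F'(0)a=i\int_\gamma aY\,dz,\qquad Y=\ep^{-2}y_Ly_R .
\end{equation}
Approximate $y_L$ and $y_R$ by combinations of the two WKB solutions of arbitrarily high order, and estimate the errors by Duhamel's formula and Lemma \ref{wkb}(a). The product contains the exponents $\Theta$, $-\Theta$ and $\pm S(1,\la)$. On $\gamma$ the last three have real part at most $|\Re S(1,\la)|<\Phi$. Hence, for every $N$,
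\begin{equation}\label{Y}
Y=b_N(x,\la,\ep)e^{\Theta/\ep}+O(\ep^Ne^{\Phi/\ep})\quad\text{on }\gamma ,
\end{equation}
where $b_N$ is a polynomial in $\ep$ with smooth coefficients and non-vanishing constant term. In the same way,
\[
y_L(1)=O(e^{|\Re S(1,\la)|/\ep}+\ep^Ne^{\Phi/\ep}),
\]
so $\|F(0)\|=O(\ep^\infty)$.

\textit{Step 2.} We show that every $g\in J$ satisfies
\begin{equation}\label{conc}
\int_{r/2<|\la-\la_0|<r}|g|^2e^{-2\Phi/\ep}\le C\ep^{1/2}\|g\|^2 .
\end{equation}
Choose $\ell\le0$, smooth outside $\la_0$, equal to $\log(|\la-\la_0|/r)$ near $\la_0$ and to zero for $|\la-\la_0|\ge r/4$. Choose a cutoff $0\le\chi_1\le1$ equal to $0$ for $|\la-\la_0|\le r/3$ and to $1$ for $|\la-\la_0|\ge r/2$.

For small $\theta$, the smooth weight
\[
\phi=2\Phi/\ep+2n(\ell-\log|\la-\la_0|)
\]
has $\nabla^2\phi\ge c/\ep$. This is the only restriction on $\theta$. By H\"ormander's theorem \cite[\S4.2]{H2}, the equation $\bar\partial v=f$ has a solution with $\int|v|^2e^{-\phi}\le4\int|f|^2e^{-\phi}/\nabla^2\phi$. Take $f=(\la-\la_0)^{-n}g\bar\partial\chi_1$ and $u=(\la-\la_0)^nv$. Then $\|u\|\le C\ep^{1/2}\|g\|$. The function $\chi_1g-u$ is holomorphic and vanishes to order $n$ at $\la_0$. Thus $\langle\chi_1g,g\rangle=\langle u,g\rangle$, which proves \eqref{conc}.

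\textit{Step 3.} For $g\in J$ put
\[
G(x)=\int_B\overline{Y(\gamma(x),\la)}\,g(\la)e^{-2\Phi(\la)/\ep} .
\]
By \eqref{Y}, $G=O(\|g\|)$ everywhere, and $G=O(\ep^\infty\|g\|)$ for $|x|\ge x_1/2$. Let $\chi$ be a real cutoff supported in $(-x_1,x_1)$ and equal to $1$ on $[-x_1/2,x_1/2]$. We claim that
\begin{equation}\label{low}
\|\chi G\|_{L^2}^2\ge c\,\ep^{3/2}\|g\|^2 .
\end{equation}

With $\tilde g=ge^{-\Phi/\ep}$, the left side is $\iint k(\la,\la')\overline{\tilde g(\la)}\tilde g(\la')$, where
\[
k(\la,\la')=e^{-(\Phi(\la)+\Phi(\la'))/\ep}\int\chi^2\,Y(x-i\rho,\la)\overline{Y(x-i\rho,\la')}\,dx .
\]
The phase $\Psi=\Theta(x,\la)+\overline{\Theta(x,\la')}-\Phi(\la)-\Phi(\la')$ satisfies
\[
-\Re\Psi\ge c|x-x_0(\la)|^2+c|x-x_0(\la')|^2,\qquad |\Psi_x|\ge c|\zeta|-C|x-x_0(\la')| .
\]
So $|\Psi_x|^2-\Re\Psi\ge c|\zeta|^2$. Integration by parts \cite[Theorem 7.7.1]{H1} gives $k=O(\ep^\infty)$ for $|\zeta|\ge\ep^{9/20}$.

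For $|\zeta|\le\ep^{9/20}$, only the range $|x-x_0(\la')|\le C\ep^{9/20}$ matters. Replacing $\Psi$ by its quadratic Taylor polynomial changes the exponent by $O(\ep^{7/20})$. The resulting Gaussian integral gives
\[
k(\la,\la')=\ep^{1/2}b(\la')e^{(p_{\la'}(\la)-\Phi(\la))/\ep}+O(\ep^{1/2+7/20}),\qquad c\le b\le C .
\]
By Schur's test, the error contributes $O(\ep^{7/4})\|g\|^2$ to the double integral.

Suppose that $\la'$ is at distance at least $\ep^{9/20}$ from $\partial B$. By \eqref{taylor}, and up to an error of the same kind, the integral of $k\overline{\tilde g}$ in $\la$ equals
\[
\ep^{1/2}b(\la')\int_{|\zeta|<\ep^{9/20}}\overline{g(\la)e^{-p_{\la'}(\la)/\ep}}\,e^{-2\kappa|\zeta|^2/\ep}
=\frac{\pi b(\la')\ep^{3/2}}{2\kappa}\bigl(1+O(\ep^\infty)\bigr)\overline{\tilde g(\la')} .
\]
Here we used the mean value property. The remaining $\la'$ contribute $O(\ep^2)\|g\|^2$, by Schur's test and \eqref{conc}. Using \eqref{conc} once more for the main term, we obtain \eqref{low}.

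\textit{Step 4.} On $|x|\le x_1$, the number $\Im\overline{\Theta_x}$ is close to $2\sqrt{2-\rho}\in(2,3)$. By \eqref{Y} and integration by parts, the Fourier transform $\widehat G(\xi)=\int\chi Ge^{-ix\xi/\ep}dx$ has $L^2$ norm $O(\ep^\infty\|g\|)$ outside $[1,4]$. Define the entire functions
\[
w(z)=\frac1{2\pi\ep}\int_1^4e^{i\xi(z+i\rho)/\ep}\widehat G(\xi)\,d\xi,\qquad a_g=-iw+(-iw)^* .
\]
For $\Im z\ge-\rho$ we have $|w^{(j)}(z)|\le C\ep^{-j-1/2}e^{-(\Im z+\rho)/\ep}\|g\|$. Hence $a_g\in X$ and $\|a_g\|_X\le C\ep^{-5/2}\|g\|$.

On the line $\Im z=-\rho$, the function $w^*$ is exponentially small, and $w=\chi G+O(\ep^\infty\|g\|)$ in $L^2$. By \eqref{grad} and \eqref{low},
\[
\Re\langle F'(0)a_g,g\rangle=\|\chi G\|_{L^2}^2+O(\ep^\infty)\|g\|^2\ge c\,\ep^{3/2}\|g\|^2 .
\]
So the real-linear map $g\mapsto PF'(0)a_g$ of the finite-dimensional space $J$ has an inverse of norm $O(\ep^{-3/2})$. Composing this inverse with $g\mapsto a_g$ gives $\mathcal R$.
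\end{proof}

Let $\|a\|_X\le\ep^{20}$. By \eqref{cauchy} and Lemma \ref{inv}, the map $g\mapsto g-PF(a+\mathcal Rg)$ is a contraction of the ball $\|g\|\le2\|PF(a)\|$ in $J$. Hence there is $b\in X$ such that
\begin{equation}\label{newton}
PF(a+b)=0,\qquad \|b\|_X\le2\ep^{-5}\|PF(a)\| .
\end{equation}
Taking $a=0$, we obtain $q_1=q+O(\ep^\infty)$ for which $\DM$ vanishes to order at least $n$ at $\la_0$.

The next lemma gives a direction in which $\DO$ varies much faster than $\DM$. Such a direction exists because the gradient of $\DO$ contains products of a viscous and an inviscid solution, which have no counterpart in the model.

\begin{lem}\label{sep}
There are constants $C_1,C_2$, independent of $q\in\mathcal U$, with the following property. If $|\DO(\la_0;q_1)|\le e^{-C_1/\ep}$, then there is a real polynomial $a$ such that
\[
\|a\|_X\le e^{C_2/\ep},\qquad \sup_B|\partial_a\DM|\le e^{-c_1/\ep},\qquad|\partial_a\DO(\la_0)|\ge e^{-4\eta/\ep}.
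\]
Here $\partial_a$ denotes the derivative at $q_1$ in the direction $a$.
\end{lem}
\begin{proof}
All equations are now taken with the profile $q_1$. For the Orr--Sommerfeld equation we also set $\la=\la_0$.

\textit{Step 1.} Let $u_1,u_2$ solve the transposed equation
\[
\ep^2(D^2-\alpha^2)^2u=(D^2-\alpha^2)(Qu)-Q''u ,
\]
with $u=u'=0$ and $(u'',u''')=(1,0),(0,1)$ at $1$. The Lagrange bracket
\[
\{u,y\}=\ep^2(uy'''-u'y''+u''y'-u'''y)+\cdots
\]
is constant. The omitted terms are bilinear in $(u,u')$ and $(y,y')$. Evaluation at $1$ shows that the matrix $\mathcal N=(\{u_i,y_j\})$ has determinant $\ep^4\DO$. Green's formula and two integrations by parts give
\[
\partial_a\mathcal N_{ij}=-i\int_{-1}^1a\,\mathcal B(u_i,y_j)\,dx,\qquad \mathcal B(u,y)=u''y+2u'y'+\alpha^2uy .
\]
There are no boundary terms, because $u_iy_j$ has a double zero at each end.

We claim that $\|\mathcal N\|\ge\ep^Ke^{-2\eta/\ep}$. Consider the two planes of solutions of \eqref{sys} that satisfy the left and the right boundary conditions. Apply Lemma \ref{wkb}(b) to their exterior products on the two halves of $\gamma$. At $\gamma(x_0(\la_0))$ each plane converges to the span of $e_+$ and $\varphi e_3+Q\varphi'e_4$. Here $\varphi$ is the Rayleigh solution for $q$ that vanishes at the corresponding end. The two limits differ, because $W_\gamma(\la_0)\ne0$.

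So the left plane contains a unit vector at distance at least $c$ from the right plane. By Lemma \ref{wkb}(a), this solution has norm at most $Ce^{\eta/\ep}$ at $-1$, and its distance from the right plane at $1$ is at least $ce^{-\eta/\ep}$. This proves the claim.

Make unitary changes of the two bases so that $\mathcal N=\operatorname{diag}(s_1,s_2)$ with $s_1\ge s_2\ge0$. Then $s_2\le e^{(3\eta-C_1)/\ep}$, and
\begin{equation}\label{det}
\ep^4|\partial_a\DO|=|s_1\partial_a\mathcal N_{22}+s_2\partial_a\mathcal N_{11}| .
\end{equation}
Write $u=u_2$, $y=y_2$. Evaluating $\{u,y_j\}$ at $-1$ gives $|u(-1)|+|u'(-1)|\le C\ep^{-2}s_2$. On the other hand, Lemma \ref{wkb}(a) and the constancy of the bracket show that the full Cauchy data of $u$ at $-1$ have norm at least $\ep^Ke^{-\eta/\ep}$.

\textit{Step 2.} Normalize the functions $y(-1+\ep t)$ and $u(-1+\ep t)$ by constants $c_y$ and $c_u$ so that their Cauchy data at $t=0$ are unit vectors. Put $f=\ep^2\mathcal B(u,y)/(c_uc_y)$.

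If $C_1$ is large, every sequence $\ep\to0$ has a subsequence along which both normalized functions converge locally uniformly in $t\in\mathbb C$. The limits are non-zero solutions of $\tilde y''''=k^2\tilde y''$ with $\tilde y(0)=\tilde y'(0)=0$, where $k=\lim\sqrt{Q(-1)}$. They have the form
\begin{align*}
\tilde y&=A_+(e^{kt}-1-kt)+A_-(e^{-kt}-1+kt),\\
\tilde u&=B_+(e^{kt}-1-kt)+B_-(e^{-kt}-1+kt).
\end{align*}
Then $f(-1+\ep t)\to f_\infty=\tilde u''\tilde y+2\tilde u'\tilde y'$. The coefficients of $e^{\pm kt}$ in $f_\infty/k^2$ are
\[
-B_\pm\bigl[A_++A_-+(A_+-A_-)kt\bigr]\mp2B_\pm(A_+-A_-)\mp2A_\pm(B_+-B_-).
\]
They cannot both vanish identically. Indeed, the terms with $t$ would force $A_+=A_-\ne0$. The remaining terms would then give $B_-=2B_+$ and $B_+=2B_-$, so that $\tilde u=0$.

\textit{Step 3.} Apply Lemma \ref{poly} in a fixed rhombus about $S=0$. In $|z+1|<2d$ it represents $y$ as a sum of terms with exponentials $e^{mS/\ep}$, $|m|\le1$. The amplitudes are holomorphic and bounded by $\ep^{-K}$ times the Cauchy data at $-1$. The same holds for $u$, because $\ep^2u(z)$ is the bracket of $u$ with the solution having Cauchy data $(0,0,0,1)$ at $z$. Consequently
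\[
f=\sum_{|m|\le2}f_me^{mS/\ep},\qquad |f_m|\le\ep^{-K}.
\]
Fix an integer $N>2K$. We claim that for small $\ep$,
\begin{equation}\label{test}
|\mathcal L_j^\tau f|\ge\ep^N\quad\text{for some }j<N,\ \tau=\pm1 .
\end{equation}

By Lemma \ref{packet} and Taylor's formula,
\[
\mathcal L_j^\tau f=\sum_{l<N}\Bigl(\int_{\mathbb R}s^{j+l}e^{-\sigma s^2}ds\Bigr)\frac{\ep^{l/2}f_\tau^{(l)}(-1)}{l!}+O(\ep^{N/2-K}).
\]
The matrix of Gaussian moments is invertible. So if \eqref{test} fails along a sequence, then $f_{\pm1}(-1+\ep t)\to0$ locally uniformly in $t$.

Each term with even $m$ has the form $g_m(t)e^{mkt}$. Since $S(-1+\ep t)/\ep-kt$ is bounded for $|t|\le\ep^{-1/2}$, we have $g_m=O(\ep^{-K})$ in that disc. Cauchy's estimate gives $g_m^{(N)}\to0$, together with all higher derivatives. It follows that $\partial_t^N(\partial_t^2-4k^2)^Nf_\infty=0$. This contradicts Step 2, and proves \eqref{test}.

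Let $\mathcal L$ be the functional given by \eqref{test}. Then $|\mathcal L\mathcal B(u,y)|\ge\ep^Ke^{-\eta/\ep}$, with a new $K$. For the model, Lemma \ref{poly} represents $Y(\cdot,\la)$ using only the exponents $0$ and $\pm2S(\cdot,\la)$, with amplitudes $O(\ep^{-K}e^{\eta/\ep})$. Lemma \ref{packet} therefore gives
\[
|\mathcal LY|+|\mathcal LY^*|=o(e^{-c_1/\ep})\qquad\text{uniformly for }\la\in B .
\]

\textit{Step 4.} It remains to replace $\mathcal L$ by an integral over $[-1,1]$. Since $d$ is small, $[-1-d,-1+d]$ lies inside an ellipse with foci $\pm1$ contained in the interior of $\Pi_{\rho_*/2}$. The functions $\mathcal B(u_i,y_j)$, $Y$ and $Y^*$ are holomorphic and $O(e^{C/\ep})$ in this ellipse. Their expansions in the orthonormal Legendre polynomials $P_l$ converge geometrically on the support of $\mathcal L$. Put
\[
a=\sum_{l\le C'/\ep}(\mathcal LP_l)P_l .
\]
If $C'$ is large, then $\int_{-1}^1a\psi\,dx=\mathcal L\psi+O(e^{-2c_1/\ep})$ for each of these functions $\psi$. Also $\|a\|_{C^2(\Pi_\rho)}\le e^{C_2/\ep}$. The constants $C'$ and $C_2$ do not depend on $q$ or $C_1$.

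Thus both $\int aY$ and $\int\bar aY=\overline{\int aY^*}$ are $o(e^{-c_1/\ep})$. So the real and imaginary parts of $a$, taken coefficientwise, both satisfy the required bound for $\partial_a\DM$. One of them gives $|\partial_a\mathcal N_{22}|\ge\ep^Ke^{-\eta/\ep}$. For large $C_1$ the second term in \eqref{det} is negligible. Hence $|\partial_a\DO|\ge\ep^Ke^{-3\eta/\ep}\ge e^{-4\eta/\ep}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first find $C_3$, independent of the polynomial $q\in\mathcal U$, such that for all small $\ep$ some profile $\tilde q=q+O(\ep^\infty)$ in $X$ satisfies
\begin{equation}\label{goal}
\operatorname{ord}_{\la_0}\DM(\,\cdot\,;\tilde q)\ge\theta/\ep,\qquad|\DO(\la_0;\tilde q)|>e^{-C_3/\ep}.
\end{equation}

If $|\DO(\la_0;q_1)|>e^{-C_1/\ep}$, take $\tilde q=q_1$. Otherwise take $a$ from Lemma \ref{sep}, and put $t=e^{-(2C_2+c_1)/\ep}$. By \eqref{cauchy},
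\[
\|PF(q_1-q+ta)\|\le C\ep^{-2}te^{-c_1/\ep}.
\]
By \eqref{newton}, there is $b$ with $\|b\|_X\le C\ep^{-7}te^{-c_1/\ep}$ such that $q_2=q_1+ta+b$ satisfies the first condition in \eqref{goal}. Using \eqref{cauchy} again and $c_1=10\eta$, we get
\[
|\DO(\la_0;q_2)-\DO(\la_0;q_1)|\ge te^{-4\eta/\ep}-C\ep^{-8}te^{(\eta-c_1)/\ep}\ge\tfrac12te^{-4\eta/\ep}.
\]
So one of $q_1,q_2$ satisfies \eqref{goal}, with $C_3=C_1+2C_2+2c_1$.

Let $\mathcal U_j$ be the set of profiles in $\mathcal U$ such that, for some $\ep<1/j$,
\[
N_M\{|\la-\la_0|<\ep\}\ge\theta/\ep\qquad\text{and}\qquad|\DO(\la_0)|>e^{-C_3/\ep}.
\]
This set is open by Rouch\'e's theorem. It is dense by \eqref{goal}, since the polynomials are dense in $X$. By Baire's theorem, $\bigcap_j\mathcal U_j$ is a dense $G_\delta$ subset of $\mathcal U$.

A profile in this intersection satisfies the first inequality of the theorem along a sequence $\ep_j\to0$. By Lemma \ref{wkb}(a), $|\DO|\le e^{\eta/\ep}$ on $\overline B$ for small $\ep$. Jensen's formula at $\la_0$ now gives the second inequality, with $C_0=C_3+\eta$.
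\end{proof}

\end{document}
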